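\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Le}[Th]{Lemma}
\newtheorem{Pro}[Th]{Proposition}

\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\bbN}{\mathbb N}
\newcommand{\bbE}{\mathbb E}
\newcommand{\e}{\mathbf e}
\newcommand{\ent}{\operatorname{Ent}}
\newcommand{\var}{\operatorname{Var}}
\newcommand{\cov}{\operatorname{Cov}}
\newcommand{\tc}{\,|\,}

\begin{document}

\title[Entropy dissipation in a zero--range dynamics]
{A short proof of entropy dissipation in a zero--range dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short and self--contained proof of the theorem of Caputo and Posta that
the zero--range process on the complete graph, with Lipschitz rates increasing at
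infinity, dissipates entropy at a rate independent of the numbers of particles and
vertices. The proof also covers rates that depend on the vertex.
\end{abstract}

\maketitle
\thispagestyle{empty}

\section{Introduction, Model and Results}

A reversible Markov chain relaxes exponentially fast in relative entropy precisely
when it satisfies an entropy dissipation estimate, also called a modified
logarithmic Sobolev inequality \cite{BT}. For zero--range processes on the complete
graph, an estimate uniform in the size of the system was obtained by Caputo and
Posta \cite{CP}. Short proofs have since been found for increasing jump rates, but
the theorem of \cite{CP} allows the rates to oscillate. The purpose of this note is
to show that the general case reduces to the increasing one by an elementary
conditioning argument.

\smallskip

Let $V=\{1,\dots,L\}$ and $\bbN=\{0,1,\dots\}$. A configuration $\eta\in\bbN^V$ has
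$\eta_x$ particles at the vertex $x$. We write $\eta_A$ for its restriction to
$A\subset V$, $|\eta|$ for its number of particles, and $\e_x$ for the configuration
consisting of one particle at $x$. Each vertex carries a rate function $c_x$ on
$\bbN$, with $c_x(0)=0$ and $c_x(n)>0$ for $n\geq1$. The dynamics is generated by
\[
\cL f(\eta)=\frac1L\sum_{x,y\in V}c_x(\eta_x)\nabla_{xy}f(\eta)\,,\qquad
\nabla_{xy}f(\eta)=f(\eta^{xy})-f(\eta)\,,
\]
where $\eta^{xy}=\eta-\e_x+\e_y$ if $\eta_x\geq1$, and $\eta^{xy}=\eta$ otherwise.
Introduce the weights $w_x(n)=\prod_{k=1}^n c_x(k)^{-1}$ and, for nonempty
$A\subset V$, the canonical measures
\[
\nu_{A,n}(\xi)=\frac1{Z_A(n)}\prod_{x\in A}w_x(\xi_x)\,,\qquad
\xi\in\bbN^A,\ |\xi|=n\,,
\]
with $Z_A(n)$ the normalizing constant. The chain with $N$ particles is irreducible
and reversible with respect to $\nu=\nu_{V,N}$. Its Dirichlet form is
\[
\cE_\nu(f,g)=-\nu[f\cL g]=\frac1{2L}\sum_{x,y\in V}\nu\left[c_x\nabla_{xy}f\,\nabla_{xy}g\right],
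\]
where $c_x$ stands for $c_x(\eta_x)$. With $\ent_\nu(f)=\nu[f\log f]-\nu[f]\log\nu[f]$,
the entropy dissipation constant $\gamma(L,N)$ is the least $\gamma$ such that
\[
\ent_\nu(f)\leq\gamma\,\cE_\nu(f,\log f)\qquad\text{for all }f>0\,.
\]

\smallskip

We assume that there are $\delta,\Delta>0$ and an integer $n_0\geq1$ such that, for
every $x$,
\begin{align}
c_x(n)&\geq\delta && (n\geq1)\,,\tag{H.0}\\
c_x(m)-c_x(n)&\geq\delta && (n\geq0,\ m\geq n+n_0)\,,\tag{H.1}\\
|c_x(n+1)-c_x(n)|&\leq\Delta && (n\geq0)\,.\tag{H.2}
\end{align}
The setting of \cite{CP} is that of homogeneous rates $c_x=c$ satisfying (H.1) and
(H.2). There (H.0) is no restriction: it holds once $\delta$ is replaced by the
minimum of $\delta,c(1),\dots,c(n_0)$.

The proof in \cite{CP} runs the Lu--Yau recursion \cite{LY} on the number of
vertices. To close the recursion, a covariance term must be bounded by an
arbitrarily small multiple of the entropy plus a Dirichlet form. This takes local
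limit theorems, the equivalence of ensembles \cite{LSV}, several estimates from the
work of Dai Pra and Posta on the logarithmic Sobolev inequality \cite{DP}, and
separate treatments of low and high density. For rates whose increments lie in a
compact subset of $(0,\infty)$, simpler proofs were given by Caputo, Dai Pra and
Posta \cite{CDP} in a perturbative regime, and by Hermon and Salez \cite{HS} in
general. Caputo, M\"unch and Salez \cite{CMS} then showed that $1/\gamma(L,N)$ is at
least the smallest increment. All three arguments rely on the monotonicity of the
rates. We prove the following.

\begin{Th}\label{main}
Assume {\rm (H.0), (H.1)} and {\rm (H.2)}. There is a finite constant
$C=C(\delta,\Delta,n_0)$ such that $\gamma(L,N)\leq C$ for all $L\geq2$ and $N\geq1$.
\end{Th}

Some remarks on the statement, the method and its sources are in order.

\smallskip\noindent
1. Theorem \ref{main} contains \cite[Theorem 1.1]{CP}. It also applies to
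$c_x=\lambda_xc$, with $c$ as in \cite{CP} and the $\lambda_x$ in a compact subset of
$(0,\infty)$. The uniform bound for this model is conjectured in Remark 3 of the
introduction of \cite{CP}. We know of no earlier proof for non--monotone $c$.

\smallskip\noindent
2. Each weight $w_x$ is within a constant factor of a weight $u_x$ with increasing
rates (Section 2). Comparing the two canonical measures directly would cost a factor
exponential in $L$. Instead we declare $x$ \emph{good} with probability
$u_x(\eta_x)/w_x(\eta_x)$, and condition on the good set and on the configuration
outside it. On the good set we then see exactly the model with increasing rates. It
remains to show that this conditioning preserves a fixed fraction of the entropy.
That follows from an inequality involving only three blocks of vertices, and for
three blocks a direct comparison of measures costs only a constant (Section 3).

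\smallskip\noindent
3. No external result is needed beyond textbook facts, but several ingredients are
borrowed. The weights $u_x$ are a variant of those in \cite[Lemma 2.3]{CP}. The
estimate for increasing rates is due to \cite{CMS}, and our proof adapts the
Lipschitz analysis of optimizers used there. The good set is modelled on the field
dynamics of Chen, Feng, Yin and Zhang \cite{CFYZ}, where a configuration--dependent
pinning changes an external field; see \cite{AJKPV} for its use with entropy, and
\cite{CLV} for entropy factorization over random blocks of linear size.
Lemma \ref{three} is an instance of the curvature criterion of Caputo and Salez
\cite{CS}, combined with Efron's monotonicity \cite{Ef}; we prove it by an iteration
of Blahut--Arimoto type \cite{Bl}. A comparison similar to Lemma \ref{logc} is
derived in \cite[Section 2.3]{CP} from the local limit theorem. What we add is an
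elementary proof of that comparison, and the reduction described in Remark 2.

\section{Estimates for increasing rates}

From now on all constants depend only on $\delta,\Delta,n_0$. The value of $C$ may
change from line to line, and $a\asymp b$ means $C^{-1}\leq a/b\leq C$. The
hypotheses give
\begin{equation}\label{lin}
\delta n/n_0\leq c_x(n)\leq\Delta n\,.
\end{equation}
This section provides the reference model.

\begin{Pro}\label{ref}
There are constants $p\in(0,1)$, $\kappa>0$ and weights $u_x:\bbN\to(0,\infty)$ such
that, with $\tilde c_x(0)=0$ and $\tilde c_x(n)=u_x(n-1)/u_x(n)$ for $n\geq1$,
\begin{equation}\label{u}
p\,w_x(n)\leq u_x(n)\leq w_x(n)\,,\qquad
\tilde c_x(n+1)-\tilde c_x(n)\geq\kappa\qquad(n\geq0)\,.
\end{equation}
Moreover, every canonical measure $\tilde\nu=\tilde\nu_{A,n}$ built from the weights
$u_x$ satisfies
\begin{equation}\label{mono}
\ent_{\tilde\nu}(f)\leq\frac1{2\kappa|A|}\sum_{x,y\in A}
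\tilde\nu\left[\tilde c_x\nabla_{xy}f\,\nabla_{xy}\log f\right],\qquad f>0\,.
\end{equation}
\end{Pro}

\subsection{Construction of the weights}
We drop the index $x$ and put $h=n_0$. For $n\geq h$ define
\[
u(n)=\prod_{j=-h}^{h}w(n+j)^{1/(2h+1)}\,.
\]
By \eqref{lin}, for $1\leq j\leq h\leq n$,
\[
\frac{w(n+j)\,w(n-j)}{w(n)^2}=\prod_{i=1}^j\frac{c(n+1-i)}{c(n+i)}\asymp1\,,
\]
so that $u(n)\asymp w(n)$. For $n>h$, the rate $\tilde c(n)$ is the geometric mean of
$c(n-h),\dots,c(n+h)$. Hence $\tilde c(n)\asymp n$ and, by (H.1) and \eqref{lin},
\[
\left(\frac{\tilde c(n+1)}{\tilde c(n)}\right)^{2h+1}
=\frac{c(n+h+1)}{c(n-h)}\geq1+\frac{\delta}{\Delta n}\,.
\]
Thus $\tilde c(n+1)-\tilde c(n)\geq\tilde c(n)/(Cn)\geq1/C$. For $0\leq n\leq h$ set
$\tilde c(n)=n\,\tilde c(h+1)/(h+1)$, and extend $u$ downwards by
$u(n-1)=\tilde c(n)u(n)$, $n=h,\dots,1$. In this range the increments of $\tilde c$,
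and the values of $u$ and $w$, are all $\asymp1$. Multiplying $u$ by a small constant
gives \eqref{u}.

\subsection{A maximum principle}
We prove \eqref{mono}. We may assume $|A|\geq2$ and $n\geq1$. Let $\tilde\cL$ and
$\tilde\cE$ be the generator and Dirichlet form of the dynamics on $A$ with rates
$\tilde c_x$. Fix $0<\lambda<\kappa$ and consider
\[
F(f)=\tilde\cE(f,\log f)-\lambda\ent_{\tilde\nu}(f)\,,\qquad f>0\,,\ \tilde\nu[f]=1\,.
\]
The entropy is bounded on this open simplex, and by irreducibility
$\tilde\cE(f,\log f)\to\infty$ at its boundary. So $F$ has a minimizer $f=e^g$. It
suffices to show that $g$ is constant, since then $F\geq0$ and we can let
$\lambda\uparrow\kappa$.

The Lagrange condition says that $H+\lambda g$ is constant, where
\[
H=\tilde\cL g+\frac{\tilde\cL f}{f}=\frac1{|A|}\sum_{z,v\in A}\tilde c_z\,\Theta(\nabla_{zv}g)\,,
\qquad\Theta(s)=s+e^s-1\,.
\]
Choose $x,y\in A$ and a configuration $\xi$ of $n-1$ particles so as to maximize
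$\ell=g(\xi+\e_x)-g(\xi+\e_y)$. Write $g_v=g(\xi+\e_v)$ and
$d_v=\tilde c_v(\xi_v+1)-\tilde c_v(\xi_v)\geq\kappa$. Then
\[
H(\xi+\e_x)=\frac1{|A|}\sum_{z,v}\tilde c_z(\xi_z)\,\Theta\big(g(\xi^{zv}+\e_x)-g_x\big)
+\frac{d_x}{|A|}\sum_v\Theta(g_v-g_x)\,,
\]
and likewise with $y$ in place of $x$. By maximality,
\[
g(\xi^{zv}+\e_x)-g_x\leq g(\xi^{zv}+\e_y)-g_y\,,\qquad g_y\leq g_v\leq g_x\,.
\]
The function $\Theta$ is increasing, with $\Theta(s)\leq s$ for $s\leq0$ and
$\Theta(s)\geq s$ for $s\geq0$. Therefore
\[
-\lambda\ell=H(\xi+\e_x)-H(\xi+\e_y)
\leq\frac\kappa{|A|}\sum_v\big[(g_v-g_x)-(g_v-g_y)\big]=-\kappa\ell\,.
\]
Since $\ell\geq0$ and $\lambda<\kappa$, we get $\ell=0$, so $g$ is constant. This
proves Proposition \ref{ref}.\qed

\section{Proof of Theorem \ref{main}}

For a probability $\mu$ and a $\sigma$--algebra $\cF$, let $\ent_\mu(f\tc\cF)$ be the
entropy of $f$ under $\mu[\,\cdot\tc\cF]$. We use the standard identities
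\begin{equation}\label{var}
\mu[\ent_\mu(f\tc\cF)]=\ent_\mu(f)-\ent_\mu(\mu[f\tc\cF])
=\min_g\,\mu\Big[f\log\frac fg-f+g\Big]\,,
\end{equation}
where $g$ ranges over positive $\cF$--measurable functions. The last expression shows
that \eqref{var} decreases as $\cF$ grows. Its integrand is non--negative, so if
$\mu\leq b\mu'$ then \eqref{var} for $\mu$ is at most $b$ times \eqref{var} for
$\mu'$. This is the Holley--Stroock comparison \cite{HoSt}.

Fix $f>0$ and set
\[
D(A)=\nu\left[\ent_\nu(f\tc\eta_{V\setminus A})\right],\qquad A\subset V\,.
\]
Thus $D$ is increasing in $A$, and $D(V)=\ent_\nu(f)$. The key estimate is the
following.

\begin{Pro}\label{block}
There is a constant $K\geq1$ such that, for every $A\subset V$ and every partition of
$A$ into three possibly empty sets $A_1,A_2,A_3$,
\[
D(A)\leq K\sum_{j=1}^3D(A\setminus A_j)\,.
\]
\end{Pro}

We first deduce the theorem, and prove the proposition in the two subsections below.

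Let $\eta$ have law $\nu$, and let $(U_x)_{x\in V}$ be independent uniform variables
on $[0,1]$, independent of $\eta$. Write $\bbE$ for the joint expectation, and put
\[
B_t=\{x:U_x\leq t\}\,,\qquad\Phi(t)=\bbE[D(B_t)]\,.
\]
Split $B_t$ into three sets according to the third of $[0,t]$ in which $U_x$ falls.
Removing any one of them leaves a set distributed as $B_{2t/3}$, so Proposition
\ref{block} gives $\Phi(t)\leq3K\,\Phi(2t/3)$. Let $k_0$ be the least integer with
$(2/3)^{k_0}\leq p$. Since $\Phi$ is increasing,
\begin{equation}\label{s1}
\ent_\nu(f)=\Phi(1)\leq(3K)^{k_0}\,\Phi(p)\,.
\end{equation}

Next define the good set
\[
G=\left\{x:\ U_x\leq u_x(\eta_x)/w_x(\eta_x)\right\}.
\]
By \eqref{u}, $G\supset B_p$. Hence the $\sigma$--algebra
$\cG=\sigma(G,\eta_{V\setminus G})$ is contained in
$\cF=\sigma(U,\eta_{V\setminus B_p})$. As $U$ and $\eta$ are independent,
$\bbE[\ent(f\tc\cF)]=\Phi(p)$, and so
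\begin{equation}\label{s2}
\Phi(p)\leq\bbE[\ent(f\tc\cG)]\,.
\end{equation}

The probability that the configuration is $\eta$ and the good set is $A$ equals
\[
\frac1{Z_V(N)}\prod_{x\in A}u_x(\eta_x)\prod_{x\notin A}\big(w_x(\eta_x)-u_x(\eta_x)\big)\,.
\]
Consequently, given $\cG$, the law of $\eta_G$ is $\tilde\nu_{G,n}$ with
$n=N-|\eta_{V\setminus G}|$. (If $G$ is empty, the conditional entropy is zero.) We
apply \eqref{mono}. Since $\tilde c_x\leq c_x/p$ by \eqref{u}, and
$\nabla_{xy}f\,\nabla_{xy}\log f\geq0$,
\[
\bbE[\ent(f\tc\cG)]\leq\frac1{2\kappa p}\sum_{x,y\in V}
\bbE\left[\frac{\mathbf 1_{\{x,y\in G\}}}{|G|}\,c_x\nabla_{xy}f\,\nabla_{xy}\log f\right].
\]
If $x\in G$ then $|G|\geq1+|B_p\setminus\{x\}|$. The latter variable is independent
of $\eta$, and the mean of its reciprocal is $(1-(1-p)^L)/(pL)\leq1/(pL)$. Hence
\begin{equation}\label{s3}
\bbE[\ent(f\tc\cG)]\leq\frac1{\kappa p^2}\,\cE_\nu(f,\log f)\,.
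\end{equation}
Together, \eqref{s1}, \eqref{s2} and \eqref{s3} give
$\gamma(L,N)\leq(3K)^{k_0}/(\kappa p^2)$, which is Theorem \ref{main}.

\subsection{Partition functions}
A positive sequence is log--concave if its logarithm is concave. We show that $Z_A$
is log--concave up to a factor that does not depend on $A$.

\begin{Le}\label{logc}
There is a constant $C_0$ such that, for every nonempty $A\subset V$, some
log--concave sequence $\hat Z_A$ on $\bbN$ satisfies $Z_A\leq\hat Z_A\leq C_0Z_A$.
\end{Le}

\begin{proof}
We write $Z=Z_A$ and begin with two simple bounds.

Let $R=\sum_{x\in A}c_x$ and $r(n)=\nu_{A,n}[R]$, so that $r(0)=0$. For $n\geq1$ and
any function $\varphi$, the relation $c_x(k)w_x(k)=w_x(k-1)$ gives
\[
\nu_{A,n}[R\varphi]=\frac{Z(n-1)}{Z(n)}\sum_{x\in A}\nu_{A,n-1}[\varphi(\,\cdot+\e_x)]\,.
\]
Taking $\varphi=1$ yields $r(n)=|A|\,Z(n-1)/Z(n)$. Taking $\varphi=R$ and using (H.2)
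yields $r(n)^2\leq\nu_{A,n}[R^2]\leq r(n)\,(r(n-1)+\Delta)$. Thus
\begin{equation}\label{r}
r(n)\leq r(n-1)+\Delta\,.
\end{equation}

For $\alpha>0$, let $P$ be the probability on $\bbN$ proportional to $\alpha^kZ(k)$,
and put $\theta=\alpha|A|$. It is the law of a sum of independent variables $X_x$,
$x\in A$, with laws proportional to $\alpha^kw_x(k)$. Let $Y_x$ have law proportional
to $\alpha^ku_x(k)$. Then $\bbE[\tilde c_x(Y_x)\varphi(Y_x)]=\alpha\,\bbE[\varphi(Y_x+1)]$,
and since $\tilde c_x(k)-\kappa k$ is non--decreasing,
\[
\kappa\var(Y_x)\leq\cov(\tilde c_x(Y_x),Y_x)=\alpha\,.
\]
By \eqref{u} the law of $X_x$ is at most $1/p$ times that of $Y_x$, so
$\var(X_x)\leq\var(Y_x)/p$. Therefore
\begin{equation}\label{v}
\var(P)\leq\theta/(\kappa p)\,.
\end{equation}

Now let $\log\hat Z$ be the least concave majorant of $\log Z$. By \eqref{lin} we have
$r(n)\to\infty$, hence $n^{-1}\log Z(n)\to-\infty$. So the majorant is finite, touches
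$\log Z$ at $0$ and at infinitely many other integers, and is affine between
consecutive contact points. Fix $n$, take consecutive contact points $m\leq n<m'$, and
choose $\alpha$ so that the slope between them is $-\log\alpha$. The corresponding
$P$ attains its maximum $M$ at both $m$ and $m'$, and
\[
Z(n)/\hat Z(n)=P(n)/M\,.
\]
Let $s\in\{m,m'\}$. Since $P(k)/P(k-1)=\theta/r(k)$ and $r(0)=0$, maximality gives
$r(s)\leq\theta$. By \eqref{r}, for every integer $i\geq0$,
\begin{equation}\label{gauss}
P(s+i)\geq M\prod_{l=1}^i\Big(1+\frac{\Delta l}{\theta}\Big)^{-1}\geq M\,e^{-\Delta i^2/\theta}\,.
\end{equation}
Chebyshev's inequality and \eqref{v} put half the mass of $P$ on at most
$C(1+\sqrt\theta)$ integers, so $M\geq1/(C(1+\sqrt\theta))$. The interval
$[s,s+\sqrt\theta]$ contains at least $(1+\sqrt\theta)/2$ integers, so by
\eqref{gauss} it has mass at least $1/C$. By \eqref{v} again, it must contain a point
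within $C\sqrt\theta$ of the mean of $P$. This holds for both $s=m$ and $s=m'$, whence
$m'-m\leq C\sqrt\theta$. Finally, \eqref{gauss} with $s=m$ and $i=n-m$ gives
$P(n)\geq M/C$.
\end{proof}

\subsection{The three--block estimate}
We turn to Proposition \ref{block}. Given $\eta_{V\setminus A}$, the law of $\eta_A$
is a canonical measure whose rates satisfy the same hypotheses, so it is enough to
treat $A=V$. The claim is trivial if some $A_j$ is empty, and we exclude this case.
Let $S_j=|\eta_{A_j}|$ and define
\[
\hat\nu=\frac{\rho\,\nu}{\nu[\rho]}\,,\qquad
\rho=\prod_{j=1}^3\frac{\hat Z_{A_j}(S_j)}{Z_{A_j}(S_j)}\in[1,C_0^3]\,.
\]
Under $\hat\nu$, the law of $(S_1,S_2,S_3)$ is proportional to
$\prod_j\hat Z_{A_j}(S_j)$ on $\{S_1+S_2+S_3=N\}$. Given these sums, the three blocks
are independent with laws $\nu_{A_j,S_j}$.

\begin{Le}\label{three}
For $f>0$, the functions $f_j=\hat\nu[f\tc\eta_{A_j}]$ satisfy
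\[
\sum_{j=1}^3\ent_{\hat\nu}(f_j)\leq2\ent_{\hat\nu}(f)\,.
\]
\end{Le}

By the first identity in \eqref{var}, the lemma says that
$\ent_{\hat\nu}(f)\leq\sum_j\hat\nu[\ent_{\hat\nu}(f\tc\eta_{A_j})]$. Since
$\nu\leq\nu[\rho]\,\hat\nu\leq C_0^3\,\nu$, the Holley--Stroock comparison, applied to
each side, gives Proposition \ref{block} with $K=C_0^3$. Only the lemma remains.

\begin{proof}[Proof of Lemma \ref{three}]
Call two configurations \emph{neighbors} if they coincide on at least one block and
each $S_j$ differs between them by at most $1$. A jump of one particle leads to a
neighbor, so this graph is connected. Let $\ell(f)$ be the maximum of
$\log(f(\eta)/f(\eta'))$ over pairs of neighbors. We claim that
\begin{equation}\label{lip}
|S_j(\eta)-S_j(\eta')|\leq1\quad\Longrightarrow\quad f_j(\eta)\leq e^{\ell(f)}f_j(\eta')\,.
\end{equation}
It suffices to couple $\hat\nu[\,\cdot\tc\eta_{A_j}]$ and
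$\hat\nu[\,\cdot\tc\eta'_{A_j}]$ so that the two samples are always neighbors. Say
$j=3$. If $S_3(\eta)=S_3(\eta')$, use the same sample on $A_1\cup A_2$. Otherwise the
two measures put $n$ and $n+1$ particles in $A_1\cup A_2$, for some $n$. Let
$(S_1,S_2)$ and $(S_1',S_2')$ be the respective block sums. The likelihood ratio of
$S_1'$ to $S_1$ at $k$ is proportional to
\[
\hat Z_{A_2}(n+1-k)/\hat Z_{A_2}(n-k)\,,
\]
and is infinite at $k=n+1$. By log--concavity it is non--decreasing in $k$, so $S_1'$
stochastically dominates $S_1$. Symmetrically $S_2'$ dominates $S_2$, which means that
$S_1+1$ dominates $S_1'$. The quantile coupling therefore satisfies
$S_1\leq S_1'\leq S_1+1$. One of the two blocks then has equal sums, and on that block
we use the same sample. The sums of the other block differ by $1$. This proves
\eqref{lip}.

Fix $b>2$. For $f>0$ with $\hat\nu[f]=1$, define
\[
F(f)=\sum_j\ent_{\hat\nu}(f_j)-b\ent_{\hat\nu}(f)\,,\qquad
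Tf=\frac1z\,(f_1f_2f_3)^{1/b}\,,
\]
with $z$ chosen so that $\hat\nu[Tf]=1$. At two neighbors, one of the $f_j$ takes the
same value and the other two obey \eqref{lip}. Hence $\ell(Tf)\leq(2/b)\,\ell(f)$, and
$T^kf\to1$ as $k\to\infty$. On the other hand, if $g=Tf$ then
$\sum_j\log f_j=b\log(zg)$, which gives
\[
F(f)=b\log z-b\,\hat\nu\Big[f\log\frac fg\Big]\,,\qquad
F(g)=b\log z+\sum_j\hat\nu\Big[g_j\log\frac{g_j}{f_j}\Big]\,.
\]
All four expectations are relative entropies and thus non--negative, so
$F(f)\leq F(Tf)$. Iterating, $F(f)\leq\lim_kF(T^kf)=F(1)=0$. Letting $b\downarrow2$
completes the proof.
\end{proof}

\end{document}
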